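\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Quadratic Gaussian Signaling Games and\\ Informative Equilibria beyond the Affine Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A biased encoder sends a Gaussian source over a Gaussian channel and pays $\lambda$ per unit of signal power. Sar{\i}ta\c{s}, Y\"uksel and Gezici asserted that the scalar game has no informative Nash equilibrium, affine or not, once $\lambda$ reaches the ratio $\sigma^2/\omega^2$ of the source and noise variances. We show that this is false: for every $\lambda>0$, a sufficiently large bias $b$ supports an informative equilibrium. We then find the true threshold up to an absolute constant. Informative equilibria exist for all $\lambda$ below a constant multiple of $\sigma(\sigma+|b|)/\omega^2$, and there are none, even with randomization, for $\lambda\ge2\sigma(\sigma+|b|)/\omega^2$. In the multi-dimensional setup with arbitrary covariance matrices, we list all affine equilibria and obtain the exact condition for an informative one. We also prove a dimension-free impossibility result for general policies, which is tight up to an absolute constant when the source is white or the bias is zero.
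\end{abstract}

\section{Introduction}

An encoder and a decoder that are designed jointly communicate only if the information is worth its cost. This reasoning does not carry over to Nash equilibria. If the decoder draws conclusions from the absence of a signal, the encoder may have to transmit even though it would prefer that no communication took place.

Crawford and Sobel \cite{CS} showed that a bias limits what costless messages can convey. Sar{\i}ta\c{s}, Y\"uksel and Gezici \cite{SYG} studied a Gaussian version of that problem with channel noise and a power penalty $\lambda x^2$. Let $\sigma^2$ and $\omega^2$ be the variances of a scalar source and of the noise. Their main result for this model \cite[Thm.~IV.1]{SYG} provides an informative affine equilibrium for $0<\lambda<\sigma^2/\omega^2$. Its second part asserts that for $\lambda\ge\sigma^2/\omega^2$ there is no informative equilibrium of any kind, whatever the bias. For vectors, they give a fixed point equation for affine equilibria, and a sufficient condition for an informative solution when both covariance matrices are diagonal \cite[Thms.~V.1, V.2]{SYG}.

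The model has since been extended in several directions. References \cite{dyn}, \cite{comb} and \cite{prior} treat multi-stage games, side information and subjective priors, respectively. In each, the Nash analysis of the noisy game concerns affine policies. Reference \cite{geo} studies the noiseless vector game, and \cite{MVL} derives thresholds for Stackelberg equilibria under a linear bias. For Kyle's trading model, a related Gaussian signaling game, \cite{MT} recently proved that the affine equilibrium is the only one. We are not aware of an earlier non-affine Nash equilibrium for the noisy game of \cite{SYG}.

Several ideas used below have precedents. It is known from noiseless models that money burning can make a biased sender credible \cite{AB,KV}; here the power penalty plays that role. Fixed point arguments over monotone strategies are standard in Bayesian games \cite{Athey}. Affine policies modified by a jump far in the tail are used in \cite{LL} to lower the cost in Witsenhausen's problem. Pairing source and noise eigenvectors is classical in optimal linear coding \cite{LP}, and our commutation argument parallels the analysis of linear autoencoders in \cite{BH}.

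\subsection{Contributions}
We construct informative equilibria above $\sigma^2/\omega^2$, which disproves the second part of \cite[Thm.~IV.1]{SYG}. We also prove a converse of the same order, so the threshold grows linearly with the bias (Theorem~\ref{thm:scalar}). For vectors, we solve the affine fixed point equation of \cite{SYG} for all covariance matrices (Theorem~\ref{thm:affine}). Finally, we bound the threshold for general policies with constants that do not depend on the dimension (Theorem~\ref{thm:vector}). The best constants in Theorems~\ref{thm:scalar} and~\ref{thm:vector} are not determined.

\section{Problem Definition}

The source $M\sim\mathcal N(0,\Sigma_M)$ and the noise $W\sim\mathcal N(0,\Sigma_W)$ take values in $\R^n$ and have positive definite covariances. The encoder generates $X\in\R^n$ from $M$. The decoder generates $U\in\R^n$ from $Y=X+W$, where $W$ is independent of $(M,X)$. Both policies are arbitrary stochastic kernels. For $b\in\R^n$ and $\lambda>0$, the costs are
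\[
J^e=\E\big[\|M-U-b\|^2+\lambda\|X\|^2\big],\qquad J^d=\E\|M-U\|^2 .
\]
A pair of policies is a (Nash) {\bf equilibrium} if neither player can lower its cost by changing only its own policy. It is {\it informative} if $X$ and $M$ are dependent, and {\it affine} if both policies are affine maps. The pair $X=0$, $U=0$ is always an equilibrium, called the {\it babbling} equilibrium.

Throughout, $\sigma^2$ is the largest eigenvalue of $\Sigma_M$, $\omega^2$ is the smallest eigenvalue of $\Sigma_W$, and $B=\|\Sigma_M^{1/2}b\|$. Dividing $M,U,b$ by $\sigma$ and $X,W$ by $\omega$ gives an equivalent {\it normalized} game. In it, $\Sigma_M\preceq I\preceq\Sigma_W$, and $\lambda$ and $B$ become $\lambda\omega^2/\sigma^2$ and $B/\sigma^2$. The rest of this section concerns the normalized game.

Write $\langle x,y\rangle_W=x^T\Sigma_W^{-1}y$ and $|x|_W^2=\langle x,x\rangle_W\le\|x\|^2$. Let $\varphi_x$ be the density of $x+W$, so that the relative entropy $D(\varphi_x\|\varphi_{x'})$ equals $|x-x'|_W^2/2$. We use the following standard consequence of the Donsker--Varadhan inequality $\E_\nu[t^TF]\le D(\nu\|\mu)+\log\E_\mu e^{t^TF}$:
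\begin{equation}
\text{if }\E_\mu e^{t^TF}\le e^{\|t\|^2/2}\text{ for all }t,\text{ then }\|\E_\nu F\|^2\le2D(\nu\|\mu).\label{eq:DV}
\end{equation}

For a given encoder, let $\mu$ be the law of $(M,X)$ and let $p>0$ be the density of $Y$. The posterior law $\mu_y$ of $(M,X)$ given $Y=y$ has density $\varphi_x(y)/p(y)$ with respect to $\mu$. The best response of the decoder is $g(y)=\E[M|Y=y]$. It is unique up to a Lebesgue null set, which affects no cost. By \eqref{eq:DV},
\begin{equation}
\|g(y)\|^2\le2D(\mu_y\|\mu)\le2\log\big(\varphi_0(0)/p(y)\big).\label{eq:growth}
\end{equation}
Since $p(y)\ge\Pr(\|X\|\le r)\,\varphi_0(0)e^{-(\|y\|+r)^2/2}$ for every $r>0$, the function $g$ grows at most linearly.

For any decoder $g$ of linear growth, define
\[
h(x)=\E\,g(x+W),\qquad k(x)=\E\|g(x+W)\|^2,\qquad
\pi(m,x)=2(m-b)^Th(x)-k(x)-\lambda\|x\|^2 .
\]
An encoder that observes $m$ (its {\it type}) and sends $x$ has expected cost $\|m-b\|^2-\pi(m,x)$. Sending $0$ has finite cost, so $\E\|X\|^2<\infty$ in every equilibrium. Moreover, in equilibrium, for each fixed $x_0$,
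\begin{equation}
\pi(M,X)\ge\pi(M,x_0)\quad\text{almost surely,}\label{eq:IC}
\end{equation}
because the encoder may switch to $x_0$ whenever this fails.

\section{Quadratic Signaling Game: Scalar Case}

\subsection{A Supporting Result}
We first estimate the effect of deviating to a constant signal. The estimates are stated in any dimension for later use. Put
\[
\bar x=\E X,\qquad P=\E\|X\|^2,\qquad V=P-\|\bar x\|^2,\qquad S=\E\|U\|^2 .
\]

\begin{proposition}\label{prop}
Every equilibrium of the normalized game satisfies the following.
\begin{enumerate}
\item $\lambda(P-\|x_0\|^2)\le S+k(x_0)+2b^Th(x_0)$ for every $x_0$.
\item $S\le V$ and $\E(b^TU)^2\le B^2V$. If $n=1$, then $S\le V/(1+V)$.
\item $k(\bar x)\le e^{V/2}S$. If $n=1$, then also $k(\bar x)\le1+V$.
\item $2|b^Th(\bar x)|\le(1+e^{V/4})\sqrt{V\,\E(b^TU)^2}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
1) Take expectations in \eqref{eq:IC}, using $\E U=0$ and $\E[M^TU]=S$.

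2) Apply \eqref{eq:DV} with $\nu=\mu_y$ to $M$ and to $b^TM/B$, and average over $y$. This gives the first two bounds, since $2\E D(\mu_Y\|\mu)=2I(X;Y)\le2\E D(\varphi_X\|\varphi_{\bar x})\le V$. For $n=1$, the Gaussian rate-distortion and capacity formulas \cite{CT} give $1-S\ge e^{-2I(X;Y)}\ge1/(1+V)$.

3) By Jensen's inequality,
\begin{equation}
p(y)/\varphi_{\bar x}(y)=\E\exp\big(\langle y-\bar x,X-\bar x\rangle_W-|X-\bar x|_W^2/2\big)\ge e^{-V/2}.\label{eq:ratio}
\end{equation}
This proves the first bound. For $n=1$, \eqref{eq:growth} and \eqref{eq:ratio} give $g(y)^2\le(y-\bar x)^2+V$, which proves the second.

4) Since $\sqrt p\ge\E\sqrt{\varphi_X}$, we have $\int(\sqrt{\varphi_{\bar x}}-\sqrt p)^2\le2-2\E e^{-|X-\bar x|_W^2/8}\le V/4$. Since $\int gp=0$,
\[
b^Th(\bar x)=\int b^Tg\,(\sqrt{\varphi_{\bar x}}+\sqrt p)(\sqrt{\varphi_{\bar x}}-\sqrt p).
\]
The Cauchy--Schwarz inequality and \eqref{eq:ratio} complete the proof.
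\end{IEEEproof}

\subsection{Existence and Non-Existence of Informative Equilibria}

\begin{thm}\label{thm:scalar}
Let $n=1$. There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item If $\sigma^2/\omega^2\le\lambda\le c\,\sigma|b|/\omega^2$, there exists an informative equilibrium. Its encoder is deterministic, monotone and discontinuous.
\item If $\lambda\ge2\sigma(\sigma+|b|)/\omega^2$, the babbling equilibrium is the only equilibrium, even among randomized policies.
\end{enumerate}
\end{thm}
Affine equilibria cover the range $\lambda<\sigma^2/\omega^2$ (see \cite{SYG}, or Theorem~\ref{thm:affine}). Hence informative equilibria exist for all $\lambda<\frac{c}{1+c}\,\sigma(\sigma+|b|)/\omega^2$, and part~2 is optimal up to a constant factor.

\begin{remark}
The argument in \cite{SYG} shows correctly that $J^e\ge\sigma^2+b^2$ in every equilibrium when $\lambda\ge\sigma^2/\omega^2$. This is the cost under babbling. However, the encoder cannot reach it by a unilateral deviation: against a fixed decoder, silence costs $\sigma^2+b^2+k(0)+2bh(0)$. The bound therefore applies to Stackelberg equilibria but does not exclude informative Nash equilibria. In the equilibrium below, most types send almost nothing, while the types beyond a threshold pay for a large signal that moves the decoder in the direction they favor.
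\end{remark}

\begin{IEEEproof}
We work in the normalized game. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

1) By changing the signs of $M$, $U$ and $b$, we may assume $\beta:=-b>0$. The hypotheses become $\lambda\ge1$ and $\beta/\lambda\ge1/c$. Set $T_0=\beta/(100\lambda)$, and choose $T_1\ge2\beta$ so large that
\begin{equation}
(T_1+\beta)^2\,\Phi(\beta+2)\le(T_1-3)^2-1 .\label{eq:T1}
\end{equation}
The threshold type $T$ will lie in $[T_0,T_1]$, so $\beta\le100\lambda T$. By taking $c$ small, we may assume that $T$ and $\beta$ exceed any required absolute constant. Put $\eta=e^{-T}$. We write $\Ot(z)$ for a quantity of absolute value at most $T^Cz$, where $C$ is an absolute constant.

\smallskip
{\it Step 1: A restricted game.} Let $\mathcal G$ be the set of nondecreasing functions $g$ with $|g(y)|\le|y|+1$. It is convex, and it is compact in $L^2(\varphi)$ by Helly's theorem. Given $(T,g)\in[T_0,T_1]\times\mathcal G$, define
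\[
\alpha=\min\{h'(0),\eta\}\ge0,\qquad \ell(m)=\frac{\alpha\,(m+\beta-h(0))}{\lambda+\alpha^2}=:am+d .
\]
Since $|h(0)|\le2$, we have $\ell=\Ot(\eta)$ on $[-T,T]$. Restrict the signal of type $m$ to the interval
\[
I(m)=\begin{cases}
(-\infty,\ \ell(-T)+\eta^4], & m<-T,\\
[\ell(m)-\eta^4,\ \ell(m)+\eta^4], & |m|\le T,\\
[T/4,\ \infty), & m>T.
\end{cases}
\]
Let $f(m)$ maximize $\pi(m,\cdot)$ on $I(m)$. A maximizer exists because $\pi(m,x)\le(m+\beta)^2-\lambda x^2$.

Every such selection $f$ is nondecreasing. If $g$ is constant, $f(m)$ is the point of $I(m)$ nearest to $0$, and both endpoints of $I(m)$ are nondecreasing in $m$. Otherwise $h$ is strictly increasing. If $m<m'$ and $f(m)>f(m')$, both signals are available to both types. Adding the two optimality inequalities gives $(m'-m)\big(h(f(m'))-h(f(m))\big)\ge0$, a contradiction. It follows that $f(m)$ is unique for all but countably many $m$. The same argument shows that unrestricted maximizers are nondecreasing in the type.

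The best response of the decoder to $f$ is $\hat g=N/Z$, where
\[
N(y)=\int m\,e^{yf(m)-f(m)^2/2}\varphi(m)\dd m,\qquad Z(y)=\int e^{yf(m)-f(m)^2/2}\varphi(m)\dd m .
\]
Its derivative is $\mathrm{Cov}(M,f(M)|Y=y)\ge0$. Since $|f|\le1/2$ on $[-T,T]$, we have $Z(y)\ge e^{-(|y|+1)/2}$. By \eqref{eq:growth}, $\hat g(y)^2\le y^2-2\log Z(y)\le(|y|+1)^2$. Thus $\hat g\in\mathcal G$. Finally, put
\[
\Delta=\max_{x\ge T/4}\pi(T,x)-\max_{|x|\le T/4}\pi(T,x),
\]
and let $\hat T$ be the point of $[T_0,T_1]$ nearest to $T+\Delta$.

The map $(T,g)\mapsto(\hat T,\hat g)$ is continuous. Indeed, along a convergent sequence, $h'(0)$ converges, $h$ and $k$ converge locally uniformly, and the maximizers for each type stay bounded. Hence $\Delta$ converges, and $f(m)$ converges at every $m\ne\pm T$ for which the limiting maximizer is unique. Since $e^{yx-x^2/2}\le e^{y^2/2}$, dominated convergence shows that $\hat g$ converges pointwise, and so in $L^2(\varphi)$.

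Schauder's theorem gives a fixed point $(T,g)$, which we consider from now on. It satisfies $g=\hat g$. Also $\Delta=0$, unless $T=T_0$ and $\Delta<0$, or $T=T_1$ and $\Delta>0$.

\smallskip
{\it Step 2: The decoder near the origin.} For any encoder, the types $|m|>T$ contribute at most $2e^{(y^2-T^2)/2}$ in absolute value to $N(y)$ and $Z(y)$. For $|m|,|y|\le T$ we have $e^{yf-f^2/2}=1+\Ot(\eta)$. Therefore
\begin{equation}
g(y)=\Ot(\eta)\qquad(|y|\le T-1).\label{eq:flat}
\end{equation}
Here and below, the event $|W|>T/4$ is handled by $|g(y)|\le|y|+1$ and the Gaussian tail bound. It contributes $\Ot(\eta^5)$ to $h$, $k$ and their first derivatives on $|x|\le T/4$. In particular,
\begin{equation}
\pi(m,x)=-\lambda x^2+\lambda\Ot(\eta)\qquad(|m|\le T+1,\ |x|\le T/4).\label{eq:low}
\end{equation}

We need a finer estimate for $|y|\le T/2$. Let $N_\ell$ and $Z_\ell$ be the integrals $N$ and $Z$ for the affine encoder $\ell$. Then $Z_\ell=1+\Ot(\eta)$ and $N_\ell/Z_\ell=a(y-d)/(1+a^2)=\Ot(\eta)$. The types $|m|>T$ now contribute at most $\eta^5$ to each integral. For $|m|\le T$, put $\psi=f-\ell$, so that $|\psi|\le\eta^4$. The mean value theorem gives
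\[
e^{yf-f^2/2}-e^{y\ell-\ell^2/2}=y\psi+\Ot(\eta^5).
\]
Hence $N=N_\ell+\tau y+\Ot(\eta^5)$ and $Z=Z_\ell+\Ot(\eta^4)$, where $\tau=\int_{-T}^Tm\psi\varphi\dd m$ and $|\tau|\le\eta^4$. Dividing, we obtain
\[
g(y)=c_0+c_1y+r(y),\qquad c_0=\frac{-ad}{1+a^2},\qquad c_1=\frac a{1+a^2}+\tau ,
\]
with $r(y)=\Ot(\eta^5)$ for $|y|\le T/2$ and $|r(y)|\le2|y|+2$ everywhere. Consequently $h(0)=c_0+\Ot(\eta^5)$ and $h'(0)=\E[Wg(W)]=c_1+\Ot(\eta^5)$. Since $\lambda\ge1$ and $\alpha\le\eta$, we have $a\le\eta/(1+\eta^2)$. Thus
\[
h'(0)\le\frac{\eta}{1+\eta^2}+2\eta^4<\eta,
\]
which shows that $\alpha=h'(0)$.

\smallskip
{\it Step 3: The types $|m|\le T$.} Let $|x|\le T/4$ and $\theta=m+\beta$. Using $\frac{\mathrm d}{\mathrm dx}\E F(x+W)=\E[WF(x+W)]$, we find
\[
\partial_x\pi(m,x)=2c_1(\theta-c_0)-2(\lambda+c_1^2)x+\E\Big[W\Big(2\big(\theta-c_0-c_1(x+W)\big)r(x+W)-r(x+W)^2\Big)\Big].
\]
Because $|\theta|\le101\lambda T$, the expectation is $\lambda\Ot(\eta^5)$. By Step~2, $c_1(\theta-c_0)/(\lambda+c_1^2)=\ell(m)+\Ot(\eta^5)$. Therefore
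\[
\partial_x\pi(m,x)=-2(\lambda+c_1^2)\big(x-\ell(m)+\Ot(\eta^5)\big),
\]
and every maximizer of $\pi(m,\cdot)$ on $[-T/4,T/4]$ lies in $I(m)$.

Next let $x\le-T/4$. Recall that $\pi(m,x)+\lambda x^2$ is the mean of $2\theta g(y)-g(y)^2$ at $y=x+W$. The region $y\ge1-T$ contributes at most $\lambda\Ot(\eta)$, by \eqref{eq:flat} and the Gaussian tail bound. For $y<1-T$, monotonicity gives $g(y)\le\Ot(\eta)$. There the integrand is at most $\lambda\Ot(\eta)$ if $\theta\ge0$, and at most $\theta^2\le(T-\beta)_+^2$ if $\theta<0$. Thus
\[
\pi(m,x)\le(T-\beta)_+^2\,\Phi(|x|-T+1)-\lambda x^2+\lambda\Ot(\eta).
\]
The first term is at most $x^2-1$. This is clear if $|x|\ge T-\beta+1$. Otherwise the term is at most $T^2\Phi(2-\beta)\le T^2/32$. Since $\lambda\ge1$ and $x^2\ge1$, we get $\pi(m,x)\le-\lambda+\lambda\Ot(\eta)<\pi(m,0)$. So no type in $[-T,T]$ has an unrestricted maximizer $x\le-T/4$.

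\smallskip
{\it Step 4: If $T=T_1$, then $\Delta<0$.} We have $g(y)\le\Ot(\eta)$ for all $y\le T-1$. Hence, for $x\ge T/4$,
\[
\pi(T,x)\le(T+\beta)^2\,\Phi(x-T+1)-\lambda x^2+\lambda\Ot(\eta).
\]
Again the first term is at most $x^2-1$. For $x\le T-3$, it is at most $\frac94T^2\Phi(-2)\le T^2/16-1$. For $T-3\le x\le T+\beta+1$, use \eqref{eq:T1}. For larger $x$, use $\Phi\le1$. Thus $\pi(T,x)\le-\lambda+\lambda\Ot(\eta)$, and \eqref{eq:low} gives $\Delta<0$.

\smallskip
{\it Step 5: If $T=T_0$, then $\Delta>0$.} Here $\beta=100\lambda T$. The function $h(f(m))=\E[U|M=m]$ is nondecreasing, and $\E(U-m)_+\le\E(M-m)_+$ by Jensen's inequality. For $m\ge T$, it follows that
\[
h(f(m))\le\E[U|M>m]\le m+\frac{\E(M-m)_+}{\Pr(M>m)}\le m+1 .
\]
For $m\in(T,T+1]$ we have $\pi(m,f(m))\ge\pi(m,T/4)$. Together with \eqref{eq:low}, this yields
\[
f(m)^2\le2(101T+1)(T+2)+T^2/16+1\le225T^2 .
\]
So these types send signals in $[T/4,15T]$.

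Let $y\in[9T,11T]$. For these types $yf-f^2/2\ge2T^2$, so $Z(y)\ge\varphi(T+1)e^{2T^2}\ge e^{T^2}$. The types $m\le T$ have $f(m)\le1$, and therefore
\[
g(y)\ge T-e^{11T-T^2}\int_{-\infty}^T(T-m)\varphi(m)\dd m\ge T-1 .
\]
Also $g(y)\le11T+1\le T+\beta$. Since $u\mapsto2(T+\beta)u-u^2$ increases up to $u=T+\beta$, its value at $g(y)$ is at least $2\beta(T-1)$. For $x=10T$, the event $|W|>T$ changes the payoff by $\lambda\Ot(\eta)$. Hence
\[
\pi(T,10T)\ge200\lambda T(T-1)-100\lambda T^2+\lambda\Ot(\eta)\ge\lambda,
\]
and \eqref{eq:low} gives $\Delta>0$.

\smallskip
{\it Step 6: The restrictions do not bind.} By Steps 4 and 5, $\Delta=0$. By Step~3, type $T$ then has two unrestricted maximizers, $x_-\in I(T)$ and $x_+\ge T/4$. We now use the monotonicity of unrestricted maximizers.
\begin{itemize}
\item For $m>T$, they are at least $x_+$, so they lie in $I(m)$.
\item For $-T\le m<T$, they are at most $x_-<T/4$, so they lie in $I(m)$ by Step~3.
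\item For $m<-T$, they are at most those of type $-T$, so they lie in $I(m)$.
\end{itemize}
Thus $f$ is an unrestricted best response to $g$, and $g=\hat g$ is the best response to $f$. The pair is an equilibrium. It is informative because $f$ jumps at $T$ from $\Ot(\eta)$ to at least $T/4$.

\medskip
2) Now $\lambda\ge2+2|b|$. Apply Proposition~\ref{prop} with $x_0=\bar x$. If $V>2$, then $h(\bar x)^2\le k(\bar x)\le1+V$ gives
\[
\lambda V\le2+V+2|b|\sqrt{1+V}<(2+2|b|)V,
\]
a contradiction. If $0<V\le2$, the proposition gives
\[
\lambda\le\frac{1+e^{V/2}}{1+V}+|b|\,\frac{1+e^{V/4}}{\sqrt{1+V}} .
\]
Each fraction has a convex numerator and a concave denominator. Each equals $2$ at $V=0$ and is less than $2$ at $V=2$. Both are therefore less than $2$ on $(0,2]$, which is again a contradiction. Hence $V=0$. Then $g=0$, and the best response to $g=0$ is $X=0$.
\end{IEEEproof}

\section{Quadratic Signaling Game: Multi-Dimensional Case}

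\subsection{Affine Equilibria}
No normalization is used in this subsection.

\begin{thm}\label{thm:affine}
\begin{enumerate}
\item The affine equilibria $x=Am+C$, $u=Ky+L$ are exactly the following. Choose $0\le j\le n$, orthonormal eigenvectors $e_1,\dots,e_j$ of $\Sigma_M$, and orthonormal eigenvectors $v_1,\dots,v_j$ of $\Sigma_W$, whose respective eigenvalues satisfy $\lambda<\sigma_i^2/\omega_i^2$. With $t_i=(\sqrt\lambda\,\sigma_i/\omega_i-\lambda)^{1/2}$, set
\[
K=\sum_{i=1}^jt_ie_iv_i^T,\qquad A=\sum_{i=1}^j\frac{t_i}{t_i^2+\lambda}v_ie_i^T,\qquad C=-\frac{K^Tb}\lambda,\qquad L=-KC .
\]
\item For every $b$, an informative affine equilibrium exists if and only if $\lambda<\sigma^2/\omega^2$.
\item An affine equilibrium with invertible $A$ exists if and only if $\lambda<\sigma_{(i)}^2/\omega_{(i)}^2$ for all $i$, where both spectra are listed in nonincreasing order.
\end{enumerate}
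\end{thm}
\begin{IEEEproof}
1) The best response to an affine policy is affine and almost everywhere unique. By completion of squares and Gaussian regression, as in \cite{SYG}, the equilibrium conditions are
\begin{align*}
(K^TK+\lambda I)A&=K^T, & (K^TK+\lambda I)C&=-K^T(b+L),\\
K(A\Sigma_MA^T+\Sigma_W)&=\Sigma_MA^T, & L&=-KC .
\end{align*}
The two conditions on the right are equivalent to the stated formulas for $C$ and $L$. Put $R=\lambda(KK^T+\lambda I)^{-1}$. The first condition says that $A=K^TR/\lambda$, and then $I-KA=R$. The remaining condition becomes
\begin{equation}
\lambda K\Sigma_W=R\Sigma_MRK .\label{eq:K}
\end{equation}
Multiply by $K^T$ on the right and use $RKK^T=\lambda(I-R)$. This gives $R\Sigma_M=K\Sigma_WK^T+R\Sigma_MR$, which is symmetric. Hence $\Sigma_M$ commutes with $R$, and so with $KK^T$.

Choose an orthonormal basis with $\Sigma_Me_i=\sigma_i^2e_i$ and $KK^Te_i=t_i^2e_i$. For the indices with $t_i>0$, the vectors $v_i=K^Te_i/t_i$ are orthonormal, and $K=\sum t_ie_iv_i^T$. Applying the transpose of \eqref{eq:K} to $e_i$ gives
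\[
\Sigma_Wv_i=\frac{\lambda\sigma_i^2}{(t_i^2+\lambda)^2}\,v_i .
\]
So $v_i$ is an eigenvector of $\Sigma_W$, and its eigenvalue $\omega_i^2$ satisfies $t_i^2+\lambda=\sqrt\lambda\,\sigma_i/\omega_i$. The inequality $t_i>0$ is then equivalent to $\lambda<\sigma_i^2/\omega_i^2$. Conversely, every listed $K$ satisfies \eqref{eq:K} by substitution.

2) The equilibrium is informative exactly when $j\ge1$, and the largest available ratio is $\sigma^2/\omega^2$.

3) For sufficiency, pair the eigenvalues in the stated order. For necessity, the $i$ largest noise eigenvalues are paired with $i$ different source eigenvectors. One of these has eigenvalue at most $\sigma_{(i)}^2$, so $\lambda\omega_{(i)}^2<\sigma_{(i)}^2$.
\end{IEEEproof}

\begin{remark}
Part~2 improves \cite[Thm.~V.2]{SYG} even for diagonal matrices. For $\Sigma_M=\Sigma_W=\mathrm{diag}(4,1)$, that theorem covers $\lambda<1$, whereas the exact range is $\lambda<4$. Part~1 also accounts for the multiplicity of fixed points observed numerically in \cite{SYG}. If both spectra are simple, each admissible set of $j$ pairs gives exactly $2^j$ affine equilibria.
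\end{remark}

\subsection{A Dimension-Free Information Theoretic Bound for General Equilibria}

In high dimensions the total power can be large, and the factor $e^{V/2}$ in Proposition~\ref{prop} is then too weak. We first bound the power by examining the types that the decoder believes it faces when the encoder is silent. Those types must also prefer their own signals to silence.

\begin{thm}\label{thm:vector}
Let $q$ be the number of distinct eigenvalues of $\Sigma_M$, let $B=\|\Sigma_M^{1/2}b\|$, and let $c$ be the constant of Theorem~\ref{thm:scalar}.
\begin{enumerate}
\item If $\lambda\omega^2<\max\{\sigma^2,\ cB/\sqrt q\}$, there exists an informative equilibrium with deterministic policies.
\item If $\lambda\omega^2>6\sigma^2+4B$, the babbling equilibrium is the only equilibrium, even among randomized policies.
\end{enumerate}
\end{thm}
If $q=1$ or $b=0$, the two bounds agree up to an absolute constant, in every dimension and for every noise covariance.

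\begin{IEEEproof}
1) By Theorem~\ref{thm:affine}, we may assume $\lambda\omega^2\ge\sigma^2$. Decomposing $b$ along the eigenspaces of $\Sigma_M$ gives a unit eigenvector $e$, with eigenvalue $\sigma_e^2\le\sigma^2$, such that $\sigma_e|e^Tb|\ge B/\sqrt q$. Let $v$ be a unit eigenvector of $\Sigma_W$ for $\omega^2$. Theorem~\ref{thm:scalar} gives an informative equilibrium $(f,g)$ of the scalar game with source $e^TM$, noise $v^TW$ and bias $e^Tb$.

Set $X=f(e^TM)v$ and $U=g(v^TY)e$. The remaining components of $M$ and $W$ are independent of each other and of $(e^TM,v^TW)$, so $U=\E[M|Y]$. The components of $x$ orthogonal to $v$ only add to the power cost, so the encoder is also a best response.

2) In the normalized game, $\lambda>6+4B$. Fix an equilibrium. Draw $W'\sim\varphi_0$, and then draw $(M',X')$ from the posterior $\mu_{W'}$. Let $Y'=X'+W''$, where $W''\sim\varphi_0$ is independent of everything else. Let $\nu$ be the law of $(M',X')$, let $p'$ be the density of $Y'$, and put $P'=\E\|X'\|^2$.

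The kernel $y\mapsto\mu_y$ maps $\varphi_0$ to $\nu$ and $p$ to $\mu$. Data processing and convexity therefore give
\begin{equation}
2D(p'\|p)\le2D(\nu\|\mu)\le2D(\varphi_0\|p)\le P .\label{eq:chain}
\end{equation}
In particular $\nu\ll\mu$, and $\E\|M'\|^2<\infty$ because $M$ is Gaussian. Two applications of Jensen's inequality give
\[
\int|y-x|_W^2\dd\mu_y\le2\log\int e^{|y-x|_W^2/2}\dd\mu_y=-2\log\E e^{-|y-X|_W^2/2}\le\E|y-X|_W^2 ,
\]
so $P'<\infty$ as well.

We first bound $k(0)$. Put $H=2\E D(\mu_{W'}\|\mu)$ and $P''=\E|X'|_W^2\le P'$. By \eqref{eq:growth}, $k(0)\le H$. The formula for the density of $\mu_y$ gives
\[
H=2\E\langle W',X'\rangle_W-P''+2D(\varphi_0\|p)<\infty .
\]
By \eqref{eq:DV} applied to $\Sigma_W^{-1/2}W'$, and by the chain rule,
\[
\E\big|\E[W'|M',X']\big|_W^2\le2I(W';M',X')=H-2D(\nu\|\mu)\le H .
\]
Thus $H\le2\sqrt{HP''}-P''+P$, that is, $(\sqrt H-\sqrt{P''})^2\le P$. We conclude that
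\begin{equation}
k(0)\le\big(\sqrt P+\sqrt{P'}\big)^2 .\label{eq:k0}
\end{equation}

Next we bound the bias terms. Jensen's inequality gives $\E e^{t\,b^Tg(Y)}\le\E e^{t\,b^TM}=e^{t^2B^2/2}$. By \eqref{eq:DV} and \eqref{eq:chain}, both $|b^Th(0)|$ and $|\E\,b^Tg(Y')|$ are at most $B\sqrt P$. Proposition~\ref{prop} with $x_0=0$ now yields
\begin{equation}
\lambda P\le P+k(0)+2B\sqrt P .\label{eq:P}
\end{equation}

Since $\nu\ll\mu$, \eqref{eq:IC} also gives $\E\pi(M',X')\ge\E\pi(M',0)$. As $\E M'=h(0)$, the right side is at least $-k(0)-2B\sqrt P$. For the left side, \eqref{eq:DV} and the chain rule give
\[
\E\big[2M'^Tg(Y')-\|g(Y')\|^2\big]\le\E\big\|\E[M'|Y']\big\|^2\le2D(\nu\|\mu)+2I(M',X';Y')\le P+P' .
\]
Therefore
\begin{equation}
\lambda P'\le P+P'+k(0)+4B\sqrt P .\label{eq:Pp}
\end{equation}

Let $Q=\max\{P,P'\}$. By \eqref{eq:k0}--\eqref{eq:Pp}, $\lambda Q\le6Q+4B\sqrt Q$. Since $\lambda>6+4B$, this forces $Q<1$, and so $V<1$. Proposition~\ref{prop} with $x_0=\bar x$ then gives
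\[
\lambda V\le(1+e^{1/2})V+(1+e^{1/4})BV\le(3+3B)V .
\]
Hence $V=0$, and as before $g=0$ and $X=0$.
\end{IEEEproof}

\section{Concluding Remarks}

The ratio $\sigma^2/\omega^2$ is the exact threshold for informative affine equilibria in every dimension, and it does not depend on the bias. General equilibria behave differently: for a scalar or white source, their threshold is of order $\sigma(\sigma+|b|)/\omega^2$. A larger conflict of interest can thus sustain communication at power prices that would rule it out for an unbiased encoder.

Two questions remain. The first is the exact boundary in the $(\lambda,b)$ plane. For $n=1$ and $b=0$, we expect that no informative equilibrium exists when $\sigma^2/\omega^2\le\lambda<2\sigma^2/\omega^2$, but neither our argument nor that of \cite{SYG} proves this. The second is whether the factor $\sqrt q$ in Theorem~\ref{thm:vector} is needed.

\end{document}
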